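\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,hmargin=2.75cm,vmargin=3.25cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\title{A short proof of lattice recovery from random perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yakir showed that the Fourier averages of a randomly perturbed lattice almost surely
converge at all frequencies at once, to a limit supported on the dual lattice. We give a
short and elementary proof, which also removes the moment assumption on the perturbations.
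\end{abstract}

\section{Introduction and statement of the result}

Fix a lattice $\cL\subset\R^d$ of full rank and covolume one, with dual lattice
\[
\cL^*:=\{\lambda\in\R^d \mid \inner{n}{\lambda}\in\Z \text{ for all } n\in\cL\}.
\]
Take independent copies $\{\xi_n\}_{n\in\cL}$ of a random vector $\xi$ in $\R^d$, and move
each lattice point $n$ to $w_n:=n+\xi_n$. Yakir \cite{Yakir} asked whether one sample of
the configuration $W=\{w_n\}$ is enough to find $\cL$, and answered this by means of
exponential sums. Put $e_\lambda(x):=\exp(-2\pi i\inner{x}{\lambda})$ and
\[
S_R(\lambda):=\sum_{n\in\cL\,:\,w_n\in B_R}e_\lambda(w_n),
\qquad
M_R(\lambda):=\frac{S_R(\lambda)}{m_d(B_R)},
\]
where $B_R=\{|x|\le R\}$ and $m_d$ denotes Lebesgue measure. Finally, write
$\varphi_\xi(\lambda):=\E\, e_\lambda(\xi)$.

\begin{theorem}\label{thm:main}
Let $\xi$ have any law. With probability one, every ball contains only finitely many of
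the $w_n$, and simultaneously for all $\lambda\in\R^d$,
\begin{equation}\label{eq:main}
\lim_{R\to\infty}M_R(\lambda)=
\begin{cases}
\varphi_\xi(\lambda) & \lambda\in\cL^*,\\
0 & \lambda\notin\cL^*.
\end{cases}
\end{equation}
\end{theorem}

\subsubsection*{Some remarks on Theorem \ref*{thm:main}}
\begin{enumerate}[label=\textbf{\arabic*.}]
\item Under the hypothesis that $\E|\xi|^{d+\varepsilon}<\infty$ for some $\varepsilon>0$,
this is \cite[Theorem~1]{Yakir}. It was suggested there that some moment condition would
be needed; as it turns out, none is.

\item If $\varphi_\xi$ has no zeros on $\cL^*$, then the limit \eqref{eq:main} is non-zero
exactly on $\cL^*$, and so it determines $\cL=(\cL^*)^*$. This covers Gaussian
perturbations, and now also Cauchy ones.

\item Points of $W$ are counted with multiplicity, as they are in the proof in
\cite{Yakir}. When $\xi$ has no atoms the $w_n$ are almost surely distinct, and the
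convention plays no role.
\end{enumerate}

The difficulty in Theorem \ref{thm:main} is that one null set must serve uncountably many
frequencies. The proof in \cite{Yakir} first replaces the condition $w_n\in B_R$ by
$n\in B_R$, using the moment assumption to count the points that cross the sphere. It then
computes the correlations of the centered sequence $e_\lambda(\xi_n)-\varphi_\xi(\lambda)$
by the ergodic theorem, extends them to all $\lambda$ by a gradient bound, and passes to
spectral measures. The conclusion comes from a semicontinuity theorem for the Hellinger
integral due to Coquet, Kamae and Mend\`es France \cite{CKM}. The same scheme was used by
Petrache and Viera \cite{PV} for quasi-periodic sets, and by Antezana and Scazzola
\cite{AS1} for crystalline measures, the latter under the assumption
$\E|\xi|^{\max\{2,d\}}<\infty$. In \cite{AS2}, Antezana and Scazzola allow an arbitrary
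law in the related problem of finding the autocorrelation and the diffraction of the
perturbed configuration.

Our proof needs none of these steps, because we keep the condition $w_n\in B_R$. As it
stands, $S_R(\lambda)$ is a sum of independent bounded terms, so it is exponentially
unlikely to be far from its mean. Moreover, its frequencies $w_n$ all lie in $B_R$, however
heavy the tails of $\xi$ are, so polynomially many values of $\lambda$ control the rest.

Combining an exponential moment bound with a derivative bound in this way is the classical
method of Salem and Zygmund \cite{SZ} for random trigonometric polynomials; see Cohen and
Cuny \cite{CC} for almost periodic versions. What we add is the observation that it applies
directly to the observed sum $S_R$. We also mention that K\"ulske \cite{Kulske} proved
exponential concentration for the diffraction of randomly displaced points, tested against
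a fixed observable, and that Klatt, Kim and Torquato \cite{KKT} obtained a counterpart of
\eqref{eq:main} for expectations. None of the works cited here is used in the proof.

\section{Independent sums and their tails}

Besides the Borel--Cantelli lemma, our only probabilistic tool is a crude form of
Bernstein's inequality (see \cite[Chapter~2]{BLM}). We include its standard proof.

\begin{lemma}\label{lem:tail}
Let $\{Y_n\}$ be countably many independent complex random variables with $|Y_n|\le1$ and
$\sum_n\E|Y_n|\le\sigma^2$, where $1\le\sigma<\infty$. Then $S:=\sum_nY_n$ satisfies
\[
\pr\big(|S-\E S|\ge2\sigma s\big)\le4e^{1-s}\qquad\text{for all } s>0.
\]
\end{lemma}

\begin{proof}
The series converges absolutely, almost surely and in $L^1$. Fix $\theta\in\{\pm1,\pm i\}$
and set $X_n:=\operatorname{Re}(\theta Y_n)/\sigma$, so that $|X_n|\le1$ and
$\sum_n\E X_n^2\le1$. Since $e^u\le1+u+u^2$ for $|u|\le1$,
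\[
\E e^{X_n}\le1+\E X_n+\E X_n^2\le\exp\big(\E X_n+\E X_n^2\big).
\]
Independence and Fatou's lemma give $\E\exp\big(\sum_n(X_n-\E X_n)\big)\le e$. By Markov's
inequality, $\operatorname{Re}\big(\theta(S-\E S)\big)\ge\sigma s$ has probability at most
$e^{1-s}$. If $|S-\E S|\ge2\sigma s$, then this occurs for one of the four values of
$\theta$.
\end{proof}

\section{Fourier averages of the perturbed lattice}

We begin with Gauss's count of lattice points: for $R\ge1$, uniformly in $x\in\R^d$,
\begin{equation}\label{eq:gauss}
\#\big((\cL+x)\cap B_R\big)=m_d(B_R)+O(R^{d-1}).
\end{equation}
To see this, let $\mathcal D\subset B_\rho$ be a half-open fundamental parallelepiped of
$\cL$. The cells $y+\mathcal D$ with $y\in(\cL+x)\cap B_R$ are disjoint and have volume
one, and their union lies between $B_{R-\rho}$ and $B_{R+\rho}$.

Let $N_R:=S_R(0)$ be the number of $n$ with $w_n\in B_R$. By \eqref{eq:gauss},
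\begin{equation}\label{eq:count}
\E N_R=\sum_{n\in\cL}\pr(n+\xi\in B_R)=\E\,\#\big((\cL+\xi)\cap B_R\big)
=m_d(B_R)+O(R^{d-1}).
\end{equation}
In particular, outside a null set, which we discard, all the $N_R$ are finite.

\begin{lemma}\label{lem:mean}
For each $\lambda\in\R^d$, as $R\to\infty$, the mean $\E M_R(\lambda)$ tends to the
right-hand side of \eqref{eq:main}.
\end{lemma}

\begin{proof}
By \eqref{eq:count} we may apply Fubini's theorem, which gives
\[
\E S_R(\lambda)=\E\,T_R(\xi),\qquad\text{where}\quad
T_R(x):=\sum_{y\in(\cL+x)\cap B_R}e_\lambda(y).
\]
If $\lambda\in\cL^*$, every term of $T_R(x)$ equals $e_\lambda(x)$, so
$T_R(x)=e_\lambda(x)\,m_d(B_R)+O(R^{d-1})$ by \eqref{eq:gauss}. If $\lambda\notin\cL^*$,
choose $v\in\cL$ with $e_\lambda(v)\ne1$. Multiplying $T_R(x)$ by $e_\lambda(v)$ replaces
the ball $B_R$ in the sum by $B_R+v$. Hence, for large $R$, again by \eqref{eq:gauss},
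\[
|1-e_\lambda(v)|\,|T_R(x)|\le
\#\big((\cL+x)\cap(B_{R+|v|}\setminus B_{R-|v|})\big)=O(R^{d-1}).
\]
Both estimates are uniform in $x$, so we may put $x=\xi$ and take expectations.
\end{proof}

\begin{lemma}\label{lem:dev}
Almost surely, as $R\to\infty$,
\[
\sup_{|\lambda|\le R/2}\big|S_R(\lambda)-\E S_R(\lambda)\big|=O(R^{d-1/4}).
\]
\end{lemma}

The theorem follows at once from the last two lemmas, so we deduce it before proving
Lemma \ref{lem:dev}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
On the event of Lemma \ref{lem:dev} we have $M_R(\lambda)-\E M_R(\lambda)\to0$ for every
$\lambda\in\R^d$. Now apply Lemma \ref{lem:mean}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:dev}}

We first treat integer radii and a grid of frequencies. For integers $k\ge1$, put
\[
G_k:=k^{-2}\Z^d\cap B_k,\qquad
Z_k:=\max_{q\in G_k}\big|S_k(q)-\E S_k(q)\big|.
\]
The grid $G_k$ has at most $(2k^3+1)^d$ points. By \eqref{eq:count} there is a constant
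$C\ge1$ with $\E N_k\le C^2k^d$ for all $k$. Thus Lemma \ref{lem:tail} applies to
$Y_n=\mathbf 1_{B_k}(w_n)\,e_q(w_n)$ with $\sigma=Ck^{d/2}$. Taking $s=k^{1/4}$ and summing
over $q\in G_k$, we get
\[
\pr\big(Z_k\ge2Ck^{d/2+1/4}\big)\le4(2k^3+1)^d\,e^{1-k^{1/4}}.
\]
The right-hand side is summable in $k$, and $d/2+1/4\le d-1/4$. By the Borel--Cantelli
lemma,
\begin{equation}\label{eq:grid}
Z_k=O(k^{d-1/4})\qquad\text{almost surely.}
\end{equation}

Now let $R\ge2\sqrt d$ and $|\lambda|\le R/2$. Set $k:=\lceil R\rceil$ and choose
$q\in G_k$ with $|q-\lambda|\le\sqrt d\,k^{-2}$. Enlarging the radius from $R$ to $k$ adds
at most $N_k-N_{k-1}$ terms to the sum. Moving the frequency from $\lambda$ to $q$ then
changes each of the $N_k$ terms by at most $2\pi k|q-\lambda|$. So, for every realization,
\[
|S_R(\lambda)-S_k(q)|\le\Delta_k:=N_k-N_{k-1}+\frac{2\pi\sqrt d}{k}\,N_k .
\]
Taking expectations gives $|\E S_R(\lambda)-\E S_k(q)|\le\E\Delta_k$, and therefore
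\begin{equation}\label{eq:round}
\sup_{|\lambda|\le R/2}\big|S_R(\lambda)-\E S_R(\lambda)\big|\le Z_k+\Delta_k+\E\Delta_k .
\end{equation}
By \eqref{eq:count}, $\E\Delta_k=O(k^{d-1})$. Since $0\in G_j$, we have
$|N_j-\E N_j|\le Z_j$ for every $j$, and so $\Delta_k=\E\Delta_k+O(Z_k+Z_{k-1})$. In view
of \eqref{eq:grid}, the right-hand side of \eqref{eq:round} is almost surely
$O(k^{d-1/4})$. \qed

\begin{remark}
The exponent $1/4$ was chosen only for convenience. With $s=(3d+2)\log k$, the same proof
shows that the error in \eqref{eq:main} is $O(R^{-1}+R^{-d/2}\log R)$, with a constant
depending on $\lambda$ and on the realization. On the other hand, Lemma \ref{lem:tail}
relies on independence, so the argument does not address the variants for dependent
perturbations discussed in \cite{Yakir,PV}.
\end{remark}

\end{document}
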